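\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\CS}{\mathbb{C}^*}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Fast escaping points in the punctured plane]{Fast escaping points in the punctured plane via the maximum modulus principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'i-Pete proved that the Julia set of a transcendental self-map of $\CS=\C\setminus\{0\}$ contains fast escaping points that approach $0$ and $\infty$ in any prescribed order. We give a short proof whose only tools are the maximum modulus principle, the compactness of locally bounded families and Hurwitz's theorem. The idea is to rescale the map at a point where a weighted modulus is largest, with a weight that forces the limit to be the exponential function. We then recover his results on the boundaries and the components of the escaping sets.
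\end{abstract}

\maketitle

\section{Introduction}

The iterates $f^n$ of a holomorphic self-map split its domain into two parts: the \textit{Fatou set} $F(f)$, where they are locally a normal family, and its complement, the \textit{Julia set} $J(f)$. Throughout this paper $f$ is a \textit{transcendental self-map of} $\CS$, meaning that $f:\CS\to\CS$ is holomorphic and has essential singularities at $0$ and at $\infty$. The dynamics of such maps goes back to R{\aa}dstr\"om \cite{Rad53}.

For a transcendental entire function, Eremenko \cite{Ere89} showed that the set of points whose orbits tend to infinity meets the Julia set, that its boundary is the Julia set, and that its closure has no bounded component. Bergweiler and Hinkkanen \cite{BH99} singled out the fast escaping points, which keep pace with the iterated maximum modulus, and Rippon and Stallard \cite{RS05} proved that these form a set with no bounded component. The subject is surveyed in \cite{BR25}.

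In $\CS$ there are two directions of escape, and the \textit{escaping set} is
$$
I(f):=\bigl\{z\in\CS\ :\ \bigl|\log|f^n(z)|\bigr|\to\infty \text{ as } n\to\infty\bigr\}.
$$
Fang \cite{Fan98} studied the orbits that converge to $0$ or to $\infty$. General escaping orbits were first considered by Mart\'i-Pete \cite{Mar18}, to whom the next two definitions are due.

\begin{dfn}[Essential itinerary]
An \textit{essential itinerary} is a sequence $e=(e_n)\in\{0,\infty\}^\N$. A point $z\in I(f)$ belongs to $I_e(f)$ if, for some $\ell,k\in\N$ and all $n\in\N$, we have $|f^{n+\ell}(z)|>1$ exactly when $e_{n+k}=\infty$.
\end{dfn}

Write $M(r)$ and $m(r)$ for the maximum and the minimum of $|f|$ on the circle $|z|=r$.

\begin{dfn}[Fast escaping set]
Given $e$ and $R_0>0$, put $R_{n+1}:=M(R_n)$ if $e_{n+1}=\infty$, and $R_{n+1}:=m(R_n)$ if $e_{n+1}=0$. Call $R_0$ \textit{admissible} if $|\log R_n|\to\infty$. For an admissible $R_0$, the set $A_e(f)$ consists of those $z\in\CS$ for which there are $\ell,k\in\N$ such that, for all $n\in\N$,
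\begin{equation}\label{eq:fast}
\begin{aligned}
|f^{n+\ell}(z)|&\geqslant R_{n+k}\quad\text{if } e_{n+k}=\infty,\\
|f^{n+\ell}(z)|&\leqslant R_{n+k}\quad\text{if } e_{n+k}=0.
\end{aligned}
\end{equation}
The \textit{fast escaping set} $A(f)$ is the union of the sets $A_e(f)$.
\end{dfn}

The indexing in \eqref{eq:fast} is that of \cite[Section 3]{Mar18}. All our statements hold for every admissible $R_0$. Our main purpose is to give a simple proof of the following result, \cite[Theorem 1.1]{Mar18}.

\begin{thm}\label{thm:main}
For every essential itinerary $e$, both $A_e(f)$ and $I_e(f)$ meet $J(f)$. Moreover, there is $R(f)>1$, independent of $e$, with the following property. If $e_0=\infty$ and $R_0\geqslant R(f)$, or if $e_0=0$ and $R_0\leqslant 1/R(f)$, then $R_0$ is admissible and some $z\in J(f)$ satisfies \eqref{eq:fast} with $\ell=k=0$.
\end{thm}

As in \cite{Ere89} and \cite{Mar18}, the point $z$ is obtained from a chain of annuli, each covered by the image of the previous one. The work lies in producing the chain, and earlier arguments take it from a substantial theorem. Eremenko and Fang use Wiman--Valiron theory, while Dom\'inguez's construction of escaping points \cite{Dom98} uses Bohr's covering theorem. Mart\'i-Pete uses a covering theorem of Bergweiler, Rippon and Stallard \cite[Theorem 3.3]{BRS13} based on the hyperbolic metric. He then compares $(R_n)$ with an auxiliary sequence, by estimates derived from the three circles theorem, and reaches $J(f)$ through Baker's theorem on multiply connected Fatou components \cite{Bak87}. Nicks and Sixsmith \cite{NS19} extended the theory to quasiregular maps, and their covering result for rings rests on an analogue of Montel's theorem on omitted values.

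Our proof of Theorem \ref{thm:main} uses none of these results. We maximise
$$
|f(z)|\,\bigl(\log (8r/|z|)\bigr)^N
$$
over $r\leqslant|z|\leqslant 8r$. After rescaling at the maximum point, $f$ becomes a function that equals $1$ at the origin and is bounded in modulus by $(1-\re\zeta/N)^{-N}$. As $N\to\infty$ the only possible limit is $\exp\zeta$, which takes every non-zero value. The annulus covered in this way lies \textit{beyond} the radius $M(r)$, so no speed is lost and no auxiliary sequence is needed. Finally, each annulus of the chain meets $J(f)$ because it contains both a point that tends to $0$ and a point that tends to $\infty$.

The resulting covering statement, Lemma \ref{lem:cover}, is a weak form of what Wiman--Valiron theory provides (see \cite{Mac38} and \cite[Section 4.2]{BR25}), and only its proof is offered as new. Rescaling at the maximum of a weighted quantity is familiar from Landau's proof of Bloch's theorem and from Zalcman's lemma \cite{Zal75}. We have not seen elsewhere the use of a high power of the weight to identify the limit. Distinct itineraries are also played against each other in \cite{NS19}, where a counting argument shows that $A(f)$ meets $J(f)$.

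With the classical theorems of Bloch, Montel and Picard, we also recover \cite[Theorems 1.3, 1.4 and 1.5]{Mar18}.

\begin{thm}\label{thm:boundary}
For every essential itinerary $e$, each of the sets $A_e(f)$, $I_e(f)$, $A(f)$ and $I(f)$ has boundary $J(f)$.
\end{thm}

Itineraries with no common tail give disjoint sets, so $J(f)$ is the common boundary of uncountably many disjoint sets of fast escaping points.

\begin{thm}\label{thm:components}
For every essential itinerary $e$, none of the sets $A_e(f)$, $A(f)$, $\overline{I_e(f)}$ and $\overline{I(f)}$ has a component that is bounded in $\CS$.
\end{thm}

We do not discuss the slowly escaping and non-escaping orbits of \cite[Theorem 1.2]{Mar18}.

\vspace{10pt}
\noindent\textbf{Structure of the paper.} Section \ref{sec:growth} contains the one growth property that we need and Section \ref{sec:cover} contains the covering lemma. These are combined in Section \ref{sec:main} to give Theorem \ref{thm:main}. Section \ref{sec:further}, on which nothing earlier depends, deals with Theorems \ref{thm:boundary} and \ref{thm:components}.

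\vspace{10pt}
\noindent\textbf{Notation.} The set $\N$ includes $0$. For $r>0$ we write
$$
B(r):=\{z\in\C\ :\ r\leqslant|z|\leqslant 8r\}\quad\text{and}\quad M(r,g):=\max_{|z|=r}|g(z)|.
$$
Closures and boundaries are relative to $\CS$, and a set is \textit{bounded in} $\CS$ if its closure is compact.

\section{Growth of $M(r)$ and $m(r)$}\label{sec:growth}

We start with a standard fact.

\begin{lem}\label{lem:growth}
Suppose that $g$ is holomorphic in $\CS$ with an essential singularity at $\infty$, and let $N\in\N$. Then $M(r,g)/r^N$ is non-decreasing for large $r$ and tends to $\infty$ as $r\to\infty$.
\end{lem}

\begin{proof}
The function $\mu(r):=M(r,g)/r^N$ is the maximum modulus of $g(z)/z^N$. It is unbounded on $[1,\infty)$, since otherwise $g$ would have at most a pole at $\infty$. Fix $r_1>1$ with $\mu(r_1)>\mu(1)$, and let $r\geqslant r_1$. By the maximum modulus principle, $\mu(s)\leqslant\max\{\mu(1),\mu(r)\}$ for $1\leqslant s\leqslant r$, and taking $s=r_1$ shows that this maximum is $\mu(r)$. Thus $\mu$ is non-decreasing and unbounded on $[r_1,\infty)$.
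\end{proof}

Since $f$ has no zeros, the lemma applies to the four functions in
$$
\mathcal G:=\{f(z),\ f(1/z),\ 1/f(z),\ 1/f(1/z)\}.
$$
Hence there is $R(f)>1$ such that, for each $g\in\mathcal G$,
\begin{equation}\label{eq:growth}
M(r,g)/r^2 \text{ is non-decreasing and at least $1$ for } r\geqslant R(f).
\end{equation}
In particular,
\begin{equation}\label{eq:Mm}
\log M(r)\geqslant 2|\log r|\quad\text{and}\quad \log m(r)\leqslant-2|\log r|\quad\text{if } |\log r|\geqslant\log R(f).
\end{equation}

As in \cite{Mar18,NS19}, inversion lets us treat $0$ and $\infty$ together. Given $e$ and $R_0$, put $\eps_n:=1$ if $e_n=\infty$ and $\eps_n:=-1$ if $e_n=0$, and define
$$
g_n(z):=f(z^{\eps_n})^{\eps_{n+1}}\quad\text{and}\quad S_n:=R_n^{\eps_n},
$$
where these exponents denote powers. Then $g_n\in\mathcal G$,
\begin{equation}\label{eq:S}
g_n(z^{\eps_n})=f(z)^{\eps_{n+1}}\quad\text{and}\quad S_{n+1}=M(S_n,g_n),
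\end{equation}
and \eqref{eq:fast} becomes the single inequality
$$
|f^{n+\ell}(z)|^{\eps_{n+k}}\geqslant S_{n+k}.
$$
By \eqref{eq:Mm}, $\log S_{n+1}\geqslant2|\log S_n|$ whenever $|\log S_n|\geqslant\log R(f)$. Therefore $R_0$ is admissible if $S_0\geqslant R(f)$, and $S_n\to\infty$ for every admissible $R_0$. It follows that $A_e(f)\subseteq I_e(f)$.

\section{An annular covering lemma}\label{sec:cover}

\begin{lem}\label{lem:cover}
Suppose that $g$ is holomorphic in $\CS$ with an essential singularity at $\infty$. For every sufficiently large $r$ there is $\rho\geqslant M(r,g)$ such that
$$
g\bigl(B(r)\bigr)\supseteq B(\rho).
$$
\end{lem}

\begin{proof}
Suppose that the conclusion fails for arbitrarily large $r$. Given an integer $N\geqslant1$, use Lemma \ref{lem:growth} to choose such an $r$ for which $M(s,g)/s^N$ is non-decreasing for $s\geqslant r$. Put $d(s):=\log(8r/s)$, let $a$ be a point at which
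$$
|g(z)|\,d(|z|)^N
$$
attains its maximum over $B(r)$, and put $\delta:=d(|a|)$. The maximum is positive, so $\delta>0$ and $|g(a)|=M(|a|,g)\geqslant M(r,g)$. Since $s\,d(s)$ has derivative $d(s)-1$, the function
$$
M(s,g)\,d(s)^N=\frac{M(s,g)}{s^N}\,\bigl(s\,d(s)\bigr)^N,\qquad s\geqslant r,
$$
is strictly increasing as long as $d(s)>1$. Hence $\delta\leqslant1$.

For $|\zeta|<N$, the point $z=a\exp(\delta\zeta/N)$ satisfies
$$
d(|z|)=\delta\Bigl(1-\frac{\re\zeta}{N}\Bigr)\in(0,2),
$$
and so lies in $B(r)$, because $2<\log8$. By the choice of $a$, the function
$$
h_N(\zeta):=\frac{g\bigl(a\exp(\delta\zeta/N)\bigr)}{g(a)},\qquad|\zeta|<N,
$$
therefore satisfies
\begin{equation}\label{eq:h}
h_N(0)=1\quad\text{and}\quad|h_N(\zeta)|\leqslant\Bigl(1-\frac{\re\zeta}{N}\Bigr)^{-N}.
\end{equation}
Moreover, $h_N$ omits some value $w_N\in B(1)$, as otherwise the conclusion would hold for $r$ with $\rho=|g(a)|$.

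Now let $N\to\infty$. The bound in \eqref{eq:h} tends to $|\exp\zeta|$ locally uniformly in $\C$. So, along a subsequence, $h_N$ converges locally uniformly to an entire function $h$, and $w_N\to w\in B(1)$. The function $h(\zeta)\exp(-\zeta)$ has modulus at most $1$ and equals $1$ at the origin, so $h=\exp$ by the maximum modulus principle. Thus the zero-free functions $h_N-w_N$ converge to $\exp\zeta-w$, which is non-constant and has zeros. This contradicts Hurwitz's theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Increase $R(f)$ so that the conclusion of Lemma \ref{lem:cover} holds for all $g\in\mathcal G$ and all $r\geqslant R(f)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
It is enough to assume that $S_0\geqslant R(f)$ and to find $z\in J(f)$ satisfying \eqref{eq:fast} with $\ell=k=0$. Indeed, for any admissible $R_0$ we have $S_k\geqslant R(f)$ for some $k$, and this case, applied to $(e_k,e_{k+1},\ldots)$ and $R_k$, gives a point of $J(f)$ in $A_e(f)\subseteq I_e(f)$.

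\smallskip
\textit{Step 1: a fast escaping point.} Put $r_0:=S_0$. Given $r_n\geqslant S_n\geqslant R(f)$, Lemma \ref{lem:cover} provides $r_{n+1}$ such that $g_n(B(r_n))\supseteq B(r_{n+1})$ and, by \eqref{eq:growth} and \eqref{eq:S},
$$
r_{n+1}\geqslant M(r_n,g_n)\geqslant M(S_n,g_n)=S_{n+1}\geqslant R(f).
$$
By \eqref{eq:S}, the closed annuli $B_n:=\{z\in\CS : z^{\eps_n}\in B(r_n)\}$ satisfy $f(B_n)\supseteq B_{n+1}$. The sets
$$
K_n:=\{z\in B_0\ :\ f^j(z)\in B_j\text{ for } 0\leqslant j\leqslant n\}
$$
are compact and nested, and taking successive preimages shows that $f^n(K_n)=B_n$. Hence $\bigcap_nK_n$ is non-empty. Each of its points satisfies $|f^n(z)|^{\eps_n}\geqslant r_n\geqslant S_n$ for all $n$, which is \eqref{eq:fast} with $\ell=k=0$.

\smallskip
\textit{Step 2: the point can be taken in $J(f)$.} Fix $n$ and apply Step 1, with starting radius $r_n^{\eps_n}$, to the two itineraries
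$$
(e_n,0,0,\ldots)\quad\text{and}\quad(e_n,\infty,\infty,\ldots).
$$
In both cases the first annulus is $B_n$, so there are $p,q\in B_n$ with $f^j(p)\to0$ and $f^j(q)\to\infty$ as $j\to\infty$. These points cannot lie in the same component of $F(f)$, where every limit function of the iterates is either holomorphic or identically $\infty$. Since $B_n$ is connected, it must meet $J(f)$.

As $f^n(K_n)=B_n$ and $f(F(f))\subseteq F(f)$, the nested compact sets $K_n\cap J(f)$ are all non-empty. Any point of their intersection has the required properties.
\end{proof}

\begin{rmk}
Lemmas \ref{lem:growth} and \ref{lem:cover} allow $g$ to have zeros. So Step 1, with $g_n=g$ and $\eps_n=1$ for all $n$, also proves that every transcendental entire function $g$ has fast escaping points \cite{Ere89,BH99}. Step 2 needs two directions of escape and does not carry over.
\end{rmk}

\section{Boundaries and components of the escaping sets}\label{sec:further}

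In this section we use three classical theorems, all of which can be found in \cite[Chapter XII]{Con78}.
\begin{itemize}
\item (Bloch) There is an absolute constant $b>0$ such that, if $\varphi$ is holomorphic in the disc of radius $t$ about $z$, then its image contains a disc of radius $bt|\varphi'(z)|$.
\item (Montel) The holomorphic functions on a domain that omit two given finite values form a normal family.
\item (Picard) Near an isolated essential singularity, a holomorphic function omits at most one finite value.
\end{itemize}

The proof of the next lemma follows the plan of \cite[Theorem 6.1]{Mar18} (see also \cite{RS12}), with Bloch's theorem in place of Baker's results on connectivity and distortion.

\begin{lem}\label{lem:fatou}
Let $X$ be $I_e(f)$ or $A_e(f)$. Any open disc $D\subseteq F(f)$ that meets $X$ is contained in $X$.
\end{lem}

\begin{proof}
Take $z_0\in D\cap X$ and $z_1\in D$. By shrinking $D$ we may assume that it is relatively compact in a component $U$ of $F(f)$. Every limit function of the iterates in $U$ takes the value $0$ or $\infty$ at $z_0$, and so is constant by Hurwitz's theorem. Hence $\bigl|\log|f^n|\bigr|\to\infty$ uniformly on $D$. For large $n$ the function $\log|f^n|$ therefore has constant sign on $D$, which settles the case $X=I_e(f)$.

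Suppose now that $z_0$ satisfies \eqref{eq:fast}. By \eqref{eq:Mm}, each circle $|z|=r$ with $|\log r|\geqslant\log R(f)$ contains a point where $|f|=1$. For large $n$ we have $\bigl|\log|f^n|\bigr|\geqslant\log R(f)$ and $|f^{n+1}|\neq1$ on $D$, so $f^n(D)$ contains no circle centred at $0$. The image of $D$ under a branch of $\log f^n$ then contains no disc of radius greater than $\pi$. By Bloch's theorem, the derivatives of these branches are uniformly bounded on the segment $[z_0,z_1]$. Thus $|f^n(z_1)/f^n(z_0)|$ is bounded away from $0$ and $\infty$.

Put $t_n:=|f^{n+\ell}(z_1)|^{\eps_{n+k}}$ and $q_n:=S_{n+k}/t_n$. We have just shown that $(q_n)$ is bounded, so there is $n_0$ with $t_n\geqslant R(f)$ for all $n\geqslant n_0$. If $q_n>1$ for some $n\geqslant n_0$, then \eqref{eq:growth} and \eqref{eq:S} give
$$
q_{n+1}\geqslant\frac{M(S_{n+k},g_{n+k})}{M(t_n,g_{n+k})}\geqslant q_n^2,
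$$
and by induction $(q_n)$ is unbounded. Hence $q_n\leqslant1$ for all $n\geqslant n_0$. In other words, $z_1$ satisfies \eqref{eq:fast} with $\ell+n_0$ and $k+n_0$ in place of $\ell$ and $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
Let $X$ be one of the four sets. It is a union of sets to which Lemma \ref{lem:fatou} applies, so $\partial X\subseteq J(f)$.

For the converse, note from the definitions that $z\in X$ if and only if $f(z)\in X$. The set $X$ is non-empty by Theorem \ref{thm:main}. So is $\CS\setminus X$, because Picard's theorem, applied to the zero-free function $f(z)/z$, gives a fixed point of $f$. A point outside $\partial X$ has a neighbourhood contained in one of these two sets. On that neighbourhood the iterates omit $0$ and every point of the other set, so they form a normal family by Montel's theorem. Hence $J(f)\subseteq\partial X$.
\end{proof}

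For the last proof we need a standard topological fact (see, for instance, \cite[Section 2]{NS19}). If $Y\subseteq\CS$ is closed and $K$ is a component of $Y$ that is bounded in $\CS$, then $K$ lies in an open set $V$, bounded in $\CS$, such that $\partial V\cap Y=\emptyset$. We also use the observation of Rippon and Stallard \cite{RS05} that an orbit which falls behind the iterated maximum modulus cannot catch up.

\begin{proof}[Proof of Theorem \ref{thm:components}]
Let $z_0$ satisfy \eqref{eq:fast}. Increasing $\ell$ and $k$ by the same amount, we may assume that $S_{j+k}>R(f)$ for all $j\in\N$. Put
$$
t_j(z):=|f^{j+\ell}(z)|^{\eps_{j+k}},\qquad Y_n:=\{z\in\CS\ :\ t_j(z)\geqslant S_{j+k}\text{ for }0\leqslant j\leqslant n\}.
$$
Then $Y:=\bigcap_nY_n$ is a closed subset of $A_e(f)$ containing $z_0$. Suppose that the component of $Y$ containing $z_0$ is bounded in $\CS$, and take $V$ as above. By compactness, $\partial V\cap Y_n=\emptyset$ for some $n$, so the maximum of $t_n$ over $Y_n\cap\overline V$ is attained at a point $p\in V$.

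By the maximum modulus principle there is $q\in V$ with $t_n(q)>t_n(p)$, and we can take $q$ so close to $p$ that $t_j(q)>R(f)$ for all $j\leqslant n$. Since $q\notin Y_n$, we have $t_j(q)<S_{j+k}$ for some $j\leqslant n$. Repeated use of \eqref{eq:growth} and \eqref{eq:S} now gives $t_n(q)\leqslant S_{n+k}\leqslant t_n(p)$, a contradiction. This proves the claim for $A_e(f)$, and hence for $A(f)$.

Finally, let $X$ be $I_e(f)$ or $I(f)$. Suppose that a component $K$ of $\overline X$ is bounded in $\CS$, and take $V\supseteq K$ as above, with $\partial V\cap\overline X=\emptyset$. A boundary point of $K$ cannot be interior to $\overline X$, so it lies in $\partial X$, which equals $\partial A_e(f)$ by Theorem \ref{thm:boundary}. Thus $V$ meets a component of $A_e(f)$. This component is not bounded in $\CS$, so it meets $\partial V$, which is impossible because $A_e(f)\subseteq X$.
\end{proof}

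\end{document}
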